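# The Fourier multiplier criterion for quantum metrics: the optimal hypothesis and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austad proved that a length function on an étale groupoid gives a compact quantum metric space if compactly supported Fourier multipliers approximate the identity uniformly on the Lipschitz ball. He proved the converse under a hypothesis of weak amenability type. We give a criterion that is necessary and sufficient with no extra hypothesis. We prove Austad's converse under a strictly weaker hypothesis, which holds for all groups with the approximation property, and we show that this hypothesis is optimal for exact groups and their actions. The converse is false in general: it fails for $SL_3(\mathbb Z)$. The main tool is that every length function on a countable exact group gives a compact quantum metric space after an arbitrarily slowly growing perturbation.

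## 1. Introduction

### 1.1 Setting

We use the setting of [A1]. Let $G$ be a locally compact Hausdorff étale groupoid whose unit space $X$ is compact, with a compatible metric $d$. Let $\ell:G\to[0,\infty)$ be a proper length function. This means that $\ell$ is continuous, symmetric and subadditive, vanishes exactly on $X$, and has compact balls $B_R=\{\ell\le R\}$.

Let $\mathcal K$ be a *metric stratification*. This is a countable partition of $G$ into open precompact sets, closed under inversion and having $X$ as a member, such that
$$\tilde d(\gamma,\eta)=\max\{d(s\gamma,s\eta),d(r\gamma,r\eta)\}$$
is a metric on each stratum. The strata are then compact, and $\tilde d$ induces their topology.

For $f\in C_c(G)$ and $u\in X$, let $\pi_u(f)$ be the matrix $(f(\gamma\eta^{-1}))_{\gamma,\eta\in G_u}$. The norm of $C_r^*(G)$ is $\|f\|=\sup_u\|\pi_u(f)\|$. Fix $n\ge1$ and put
$$L_\ell^n(f)=\sup_u\Big\|\big((\ell(\gamma)-\ell(\eta))^nf(\gamma\eta^{-1})\big)_{\gamma,\eta\in G_u}\Big\|,\qquad L=\max\{L_\ell^n,L_{\rm Lip}\}.$$
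Here $L_{\rm Lip}(f)$ is the supremum of the Lipschitz constants of $f$ on the strata. Let
$$\mathcal A=\{f\in C_c(G):L(f)<\infty\},\qquad E=\{f\in\mathcal A:L(f)\le1\}.$$

Let $\Phi=\{\varphi\in C_c(G):\varphi|_X=1\}$, and write $m_\varphi f=\varphi f$ for the pointwise product. Let $\Phi_{\mathcal K}$ consist of the $\mathcal K$-*continuous* $\varphi\in\Phi$, those for which $L_{\rm Lip}(\varphi f)\le C L_{\rm Lip}(f)$ on $\mathcal A$ for some $C$. Testing on indicators of strata shows that these are exactly the $\varphi\in\Phi$ that are constant on each stratum.

We compare four conditions.

- $(Q)$: $(\mathcal A,L)$ is a compact quantum metric space.
- $(M)$: $\inf_{\varphi\in\Phi}\sup_{f\in E}\|f-\varphi f\|=0$.
- $(M_{\mathcal K})$: the same, with $\Phi_{\mathcal K}$ in place of $\Phi$.
- $(T)$: $\tau(R):=\sup\{\|f\|:f\in E,\ f|_{B_R}=0\}$ tends to $0$ as $R\to\infty$.

All groups are countable and discrete. For a group, $\Phi=\Phi_{\mathcal K}$ and $L=L^n_\ell$. A length function on a group $\Gamma$ is regarded as one on any transformation groupoid $\Gamma\ltimes X$ by $\ell(g,x)=\ell(g)$. The *standard stratification* of $\Gamma\ltimes X$ consists of the sets $\{g\}\times X$.

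### 1.2 Previous results

Austad's main theorem [A1, Theorem A and its version for $n$ commutators] states that $(M_{\mathcal K})\Rightarrow(Q)$, and that the converse holds under the following hypothesis.

- $(H)$: there are $\varphi_j\in\Phi_{\mathcal K}$ with $\varphi_j\to1$ uniformly on compact sets and $\sup_j\|m_{\varphi_j}\|<\infty$.

This covers weakly amenable groups, and it is applied in that form in [A2]. I know of no earlier converse beyond $(H)$, and of no earlier counterexample to the converse.

For $n=1$, condition $(Q)$ is known for hyperbolic groups [OR, A2], for lengths of bounded doubling [CR], and for certain direct products [AK]. Crossed products by groups of polynomial growth are treated in [AKK]. For large $n$, $(Q)$ follows from rapid decay [AC, A1, CJ]. Klisse [K] showed that $(Q)$ fails, with $n=1$, for every word length on $(\mathbb Z/2)\wr\mathbb F_2$.

### 1.3 New results

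We replace $(H)$ by a Fejér-type property that requires no bound on multiplier norms.

- $(F)$: $\inf_{\varphi\in\Phi}\sup_{a\in S}\|a-m_\varphi a\|=0$ for every compact $S\subset C_r^*(G)$.
- $(F_{\mathcal K})$: the same, with $\Phi_{\mathcal K}$ in place of $\Phi$.

Neither property depends on $\ell$, $d$ or $n$.

**Theorem 1.**

(a) In general, $(M_{\mathcal K})\Rightarrow(M)\Rightarrow(T)\Leftrightarrow(Q)$.

(b) Under $(F)$ we have $(Q)\Leftrightarrow(M)$. Under $(F_{\mathcal K})$ all four conditions are equivalent.

(c) $(H)$ implies $(F_{\mathcal K})$. Every amenable $G$ has $(F)$. If $\Gamma$ has the Haagerup–Kraus approximation property (AP), then every $\Gamma\ltimes X$ with its standard stratification has $(F_{\mathcal K})$.

(d) The group $\mathbb Z^2\rtimes SL_2(\mathbb Z)$ has $(F_{\mathcal K})$ but not $(H)$.

**Theorem 2 (the hypothesis is optimal).** Let an exact group $\Gamma$ act on a compact metrizable space $X$, possibly a point. Give $\Gamma\ltimes X$ the standard stratification and fix $n$. Then $(F_{\mathcal K})$ holds if and only if $(Q)\Rightarrow(M_{\mathcal K})$ holds for every compatible metric on $X$ and every proper length function on $\Gamma$. The same is true for $(F)$ and $(M)$.

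**Theorem 3 (the converse is false in general).**

(a) If $\Gamma$ contains $SL_3(\mathbb Z)$, then $(M)$ fails for every proper length function on $\Gamma$ and every $n$.

(b) Let $|\cdot|$ be a word length on $SL_3(\mathbb Z)$ and let $\varepsilon>0$. There is a length function with $|\cdot|\le\ell\le(1+\varepsilon)|\cdot|$ such that, for every $n\ge1$, $(Q)$ holds and $(M)$ fails.

(c) Take this $\ell$ and any amenable action of $SL_3(\mathbb Z)$ on a compact metric space, such as the real flag manifold. With the standard stratification, the transformation groupoid satisfies $(Q)$ and $(M)$ but not $(M_{\mathcal K})$.

So both one-way implications in Theorem 1(a) are strict. Theorems 2 and 3 rest on the following existence theorem.

**Theorem 4.** Let $\Gamma$ be exact, and let $\ell_0$ be a length function on $\Gamma$ or the zero function. Let $\omega:\Gamma\to(0,\infty)$ have finite sublevel sets. Then there is a proper length function $\ell$ with
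$$\ell_0\le\ell\le\ell_0+\omega$$
such that $(Q)$ holds for $\Gamma\ltimes X$, for every action on a compact metric space, every metric stratification, and every $n\ge1$.

Exact groups include all amenable groups and all linear groups [GHW]. They also include Klisse's group, so $(Q)$ is not a bi-Lipschitz invariant of the length function. The error $\omega$ cannot in general be taken bounded (Remark 8).

I make no claim that Theorems 2 and 4 hold without exactness, or that a word length on $SL_3(\mathbb Z)$ satisfies $(Q)$.

## 2. Proof of Theorem 1(a)–(c)

Fix $u_0\in X$. Evaluation at $u_0$ is a state. By [OR, Proposition 1.3], in the operator system form recalled in [A1], $(Q)$ holds if and only if
$$E_0=\{f\in E:f(u_0)=0\}$$
is totally bounded in norm.

**Lemma 5.** Let $f\in C_c(G)$.

1. $\sum_{\gamma\in G_u}\ell(\gamma)^{2n}|f(\gamma)|^2\le L_\ell^n(f)^2$ for every $u\in X$.
2. If $f$ is supported in a compact set $W$, then $\|f\|$ and $L^n_\ell(f)$ are at most $C_W\|f\|_\infty$, with $C_W$ independent of $f$.
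3. If $f$ is supported in $B_R$, then $L_\ell^n(f)\le R^n\|f\|$.
4. $L^1_\ell(f)\le c_n(\|f\|+L^n_\ell(f))$, where $c_n$ depends only on $n$.

*Proof.* For (1), take the column $\eta=u$.

For (2), cover $W$ by finitely many bisections. This bounds the number of nonzero entries in each row and column. Since $|\ell(\gamma)-\ell(\eta)|\le\ell(\gamma\eta^{-1})$, the Schur test gives the claim.

For (3) and (4), take finitely supported unit vectors $\xi,\zeta$ and put
$$F(t)=\langle e^{it\ell}\pi_u(f)e^{-it\ell}\xi,\zeta\rangle .$$
Then $|F|\le\|f\|$ and $|F^{(j)}|\le L^j_\ell(f)$. Moreover, $L_\ell^j(f)$ is the supremum of $|F^{(j)}(0)|$ over $u,\xi,\zeta$. In (3), $F$ is a trigonometric sum with frequencies in $[-R,R]$, so Bernstein's inequality gives $\|F^{(n)}\|_\infty\le R^n\|F\|_\infty$. Part (4) follows from the Landau–Kolmogorov inequality $\|F'\|_\infty\le c_n(\|F\|_\infty+\|F^{(n)}\|_\infty)$. ∎

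Since $\|f\|_\infty\le\|f\|$, part (2) also shows that $m_\varphi$ is bounded on $C^*_r(G)$ for $\varphi\in\Phi$.

**Proof of (a).** The first implication is trivial. If $\varphi$ is supported in $B_R$ and $f|_{B_R}=0$, then $f=f-\varphi f$. Hence $(M)\Rightarrow(T)$.

Assume $(Q)$, and let $f_j\in E$ vanish on $B_j$. The sequence lies in $E_0$, so it is precompact in $C^*_r(G)$. Any limit point has all matrix entries zero in every $\pi_u$, so it is $0$. Thus $\|f_j\|\to0$, which proves $(T)$.

Assume $(T)$ and let $0<\varepsilon<1$. Choose $R$ with $\tau(R)\le\varepsilon$, and a finite union $W$ of strata containing $B_R$. The functions in $E_0$ are $1$-Lipschitz on each stratum. They are bounded by $\operatorname{diam}X$ on $X$. They are uniformly bounded on the compact set $W\setminus X$ by Lemma 5(1).

By Arzelà–Ascoli, there is a finite set $E_1\subset E_0$ such that each $f\in E_0$ has some $f'\in E_1$ with $\|(f-f')1_W\|_\infty\le\varepsilon/C_W$. Put $g=f-f'$. The function $g1_{G\setminus W}$ vanishes on $B_R$, and it satisfies $L_{\rm Lip}\le2$ and $L^n_\ell\le2+\varepsilon$. Therefore
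$$\|g\|\le\|g1_W\|+\|g1_{G\setminus W}\|\le\varepsilon+3\tau(R)\le4\varepsilon .$$
So $E_0$ is totally bounded. ∎

**Proof of (b).** Apply $(F)$ or $(F_{\mathcal K})$ to the compact set $\overline{E_0}$. Adding a multiple of the unit to $f$ does not change $f-\varphi f$, so the approximation holds on all of $E$. ∎

**Proof of (c).** Under $(H)$, Lemma 5(2) gives $m_{\varphi_j}f\to f$ for $f\in C_c(G)$. Since the maps are uniformly bounded, they converge uniformly on compact subsets of $C^*_r(G)$.

An amenable $G$ has a sequence of positive definite functions in $\Phi$ tending to $1$ uniformly on compact sets, and their multipliers are contractions ([AR, §2.2]; see also [A1, §3]). The same argument gives $(F)$.

Now let $M_0A(\Gamma)$ be the space of completely bounded multipliers of $C_r^*(\Gamma)$. Let $\mathcal Q$ be the closed span of the point evaluations in its dual. The AP means that there is a net of finitely supported $\varphi_\alpha$ with $q(\varphi_\alpha)\to q(1)$ for all $q\in\mathcal Q$ [HK]. After rescaling, we may assume $\varphi_\alpha(e)=1$.

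Put $A=C(X)\rtimes_r\Gamma=C^*_r(\Gamma\ltimes X)$. By Fell absorption, $au_g\mapsto au_g\otimes\lambda_g$ embeds $A$ in $A\otimes_{\min} C_r^*(\Gamma)$. Hence each $\varphi\in M_0A(\Gamma)$ acts on $A$ with norm at most $\|\varphi\|_{cb}$.

Let $S\subset A$ be compact, let $b\in C(S,A)$, and let $\chi\in C(S,A)^*$. The functional $\varphi\mapsto\chi(m_\varphi\circ b)$ has norm at most $\|\chi\|\|b\|$. It is a finite combination of point evaluations when all values of $b$ are supported over one finite subset of $\Gamma$. Such $b$ are dense, by partitions of unity, so the functional lies in $\mathcal Q$ for every $b$.

Thus $m_{\varphi_\alpha}\circ b\to b$ weakly. Take $b$ to be the inclusion of $S$ in $A$. By Mazur's theorem, convex combinations of the $m_{\varphi_\alpha}$ approximate the identity uniformly on $S$. The corresponding functions lie in $\Phi_{\mathcal K}$. ∎

**Remark 6.** Suppose $\sup_u|B_R\cap G_u|=O(R^D)$ with $D<2n$. Apply Lemma 5(1) and Cauchy–Schwarz to $f$ and $f^*$, and then the Schur test. This gives $\tau(R)=O(R^{D/2-n})$, so $(Q)$ holds for every stratification. The AF groupoids of [A1] have linear growth, so the case $D=n=1$ contains [A1, Theorem B].

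## 3. Proof of Theorem 4

We arrange that $\ell$, on far-away translates of finite sets, reproduces large multiples of all sufficiently slowly varying functions. Exactness then lets commutators with these functions detect the norm.

Limits of translates of $\ell$ were used in this subject by Rieffel [R]. The averaging over random signs in Lemma 7 follows an idea in Ozawa's proof [O2] of the quasi-locality theorem of Špakula and Zhang [SZ]. The coupling used in that lemma is a standard form of correlated sampling (compare [KT]).

If $\Gamma$ is finite, take $\ell=\ell_0+(\min\omega)1_{\Gamma\setminus\{e\}}$; then $(T)$ is trivial. So let $\Gamma$ be infinite. Fix a proper integer-valued length function $|\cdot|$ with balls $D_t$.

We use exactness in its equivalent form, property A ([O1], [BO, Chapter 5]):

> For every finite $W\subset\Gamma$ and $\eta>0$, there are $R$ and probability measures $\mu_a$ supported in $D_Ra$, for $a\in\Gamma$, such that $\|\mu_a-\mu_{wa}\|_1\le\eta$ for all $a\in\Gamma$ and $w\in W$.

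### Step 1. A pseudometric seen at infinity

Put
$$\rho(x,y)=\min\{|u|+|v|:y=uxv\},\qquad\bar\rho(x,y)=\min\{\rho(x,y),\rho(x^{-1},y)\}.$$
Then $\rho$ is a metric for which inversion is an isometry. Hence $\bar\rho$ is a pseudometric. Its balls of radius $t$ have at most $2|D_t|^2$ points.

Let $\Delta$ be the set of elements with finite conjugacy class. Consider the set of $g$ such that $g\in D_m$, or $gvg^{-1}\in D_m$ for some $v\in D_m\setminus\Delta$. This is a finite union of cosets of subgroups of infinite index. By B. H. Neumann's lemma [N], no such union covers $\Gamma$. So there is a sequence $g_m\to\infty$ such that
$$g_mvg_m^{-1}\to\infty\quad\text{for every }v\notin\Delta .$$

After passing to a subsequence, the following limits exist for all $a,b\in\Gamma$, the first two in $\{0,1,\dots,\infty\}$:
$$p(a,b)=\lim_m\rho(ag_m,bg_m),\qquad q(a,b)=\lim_m\rho((ag_m)^{-1},bg_m),$$
$$\beta(a)=\lim_m\big(\ell_0(ag_m)-\ell_0(g_m)\big).$$
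Put $\sigma=\min\{p,q\}$, so that $\sigma(a,b)=\lim_m\bar\rho(ag_m,bg_m)$. This is an extended pseudometric. We need three facts.

(i) $\sigma(a,b)\le|ba^{-1}|$, and $\sigma$-balls of radius $t$ have at most $2|D_t|^2$ points.

(ii) $p(b,b')\le p(a,b)+p(a,b')$ and $p(b,b')\le q(a,b)+q(a,b')$.

(iii) For each $t$ there is a finite set $W_t\ni e$ such that $p(a,b)\le t$ implies $b\in W_ta$.

The first two follow from the corresponding properties of $\bar\rho$ and $\rho$. For (iii), if $p(a,b)\le t$, there are fixed $u,v\in D_t$ with $bg_m=uag_mv$ for infinitely many $m$. For these $m$ we have $g_mvg_m^{-1}=a^{-1}u^{-1}b$, so $v\in\Delta$. Also $ba^{-1}=u(ag_m)v(ag_m)^{-1}$. So we can take $W_t=D_tZ_t$, where $Z_t$ is the finite set of conjugates of elements of $D_t\cap\Delta$.

### Step 2. Detecting the norm

For $r\ge1$, let $\mathcal H_r$ be the set of functions $h:\Gamma\to[-1,1]$ with $|h(a)-h(b)|\le\sigma(a,b)/r$ for all $a,b$. We view them as diagonal operators.

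**Lemma 7.** For each $r$ there is $C_r$ such that every bounded operator $T$ on $\ell^2(\Gamma)$ satisfies
$$\|T\|\le8\sup_{h\in\mathcal H_r}\|[h,T]\|+C_r\sup_{a,b}|T(a,b)|.$$

*Proof.* Put $t=2r$, $W=W_{2t}$ and $\eta=1/(2|W|)$. Take $R$ and $\mu_a$ from property A.

Let $(\xi_z)_{z\in\Gamma}$ be independent exponential random variables of mean $1$. Let $z(a)$ be the point of $\operatorname{supp}\mu_a$ that minimizes $\xi_z/\mu_a(z)$. For $z$ in the supports of both $\mu_a$ and $\mu_b$, conditioning on $\xi_z$ gives
$$\mathbb P(z(a)=z(b)=z)=\Big(\sum_y\max\Big\{\frac{\mu_a(y)}{\mu_a(z)},\frac{\mu_b(y)}{\mu_b(z)}\Big\}\Big)^{-1}\ge\frac{\min\{\mu_a(z),\mu_b(z)\}}{\sum_y\max\{\mu_a(y),\mu_b(y)\}}.$$
Summing over $z$, we get for $w\in W$
$$\mathbb P(z(a)=z(wa))\ge\frac{1-\eta/2}{1+\eta/2}\ge1-\eta .$$

Define random sets
$$Y_z=\{a:z(wa)=z\text{ for all }w\in W\}\subset D_Rz .$$
Each $a$ lies in $\bigcup_zY_z$ with probability at least $1/2$. By (iii), points of different sets $Y_z$ have $p$-distance greater than $2t$.

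Put $\psi_z(a)=\max\{0,1-\sigma(a,Y_z)/t\}$, with $\psi_z=0$ if $Y_z$ is empty. If $\psi_z(a)>0$, then some $b\in Y_z$ has $p(a,b)<t$ or $q(a,b)<t$. By (ii), each alternative occurs for at most one $z$. So at most two of the $\psi_z$ are nonzero at any point.

Let $\epsilon_z$ be independent uniform signs, independent of the $\xi_z$, and put
$$h=\tfrac12\sum_z\epsilon_z\psi_z .$$
Then $|h|\le1$ and $|h(a)-h(b)|\le2\sigma(a,b)/t$, so $h\in\mathcal H_r$. The covariance
$$K(a,b)=\mathbb E\,h(a)h(b)=\tfrac14\,\mathbb E\sum_z\psi_z(a)\psi_z(b)$$
satisfies $|K|\le1$ and $K(a,a)\ge1/8$. It vanishes when $\sigma(a,b)>2t+2R$.

Let $K_0$ be the diagonal operator with entries $K(a,a)$, and let $K\circ T$ be the entrywise product. Then
$$\mathbb E\big(h[h,T]\big)=K_0T-K\circ T .$$
By (i) and the Schur test, $\|K\circ T\|\le2|D_{2t+2R}|^2\sup|T(a,b)|$. Since $\|T\|\le8\|K_0T\|$, the lemma follows. ∎

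### Step 3. The length function

For each $k\ge1$, choose an integer $r_k\ge1$ such that
$$\min\{|x|/r_k,\,4k\}\le2^{-k}\omega(x)\quad\text{for all }x\in\Gamma .$$
This is possible because $\omega>0$ and only finitely many $x$ have $\omega(x)<4k2^k$.

Choose a countable set $\mathcal D_k\subset\mathcal H_{kr_k}$ that contains $0$ and is dense for pointwise convergence. List the pairs $(k,h)$ with $h\in\mathcal D_k$ as a sequence $(k_j,h_j)$ in which each pair occurs infinitely often. Put $s_j=k_jr_{k_j}$.

Inductively choose a subsequence $x_j$ of $(g_m)$ such that
$$\bar\rho(ax_j,bx_j)\ge\min\{\sigma(a,b),2s_j\}\quad(a,b\in D_j),$$
$$\bar\rho(D_ix_i,D_jx_j)\ge2\max\{s_i,s_j\}\quad(i<j).$$
The first condition holds far enough along the sequence because $\bar\rho$ is integer-valued. So does the second, because $g_m\to\infty$ and $\bar\rho$-balls are finite.

On the disjoint union of the sets $D_jx_j$, define
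$$H_k(ax_j)=\begin{cases}h_j(a)&\text{if }k_j=k,\\0&\text{otherwise,}\end{cases}\qquad a\in D_j .$$
The two conditions make $H_k$ Lipschitz for $\bar\rho$, with constant $1/(kr_k)$. By McShane extension and truncation, extend it to $H_k:\Gamma\to[-1,1]$ with the same constant. Put
$$u_k=k(3+H_k),\qquad\ell_k(x)=\min\{|x|/r_k,\ u_k(x)\},\qquad\ell=\ell_0+\sum_{k\ge1}\ell_k .$$

The function $u_k$ takes values in $[2k,4k]$. It is symmetric because $\bar\rho(x,x^{-1})=0$. It also satisfies
$$u_k(xy)\le|x|/r_k+u_k(y),\qquad u_k(xy)\le u_k(x)+|y|/r_k,\qquad u_k(xy)\le u_k(x)+u_k(y).$$
Hence each $\ell_k$ is a length function. By the choice of $r_k$, the sum $\ell$ is a length function with $\ell_0\le\ell\le\ell_0+\omega$. It is proper because $\ell(x)\ge\min\{|x|/r_k,2k\}$ for every $k$.

Fix $k$ and $h\in\mathcal D_k$, and let $j\to\infty$ through the indices with $(k_j,h_j)=(k,h)$. We claim that
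$$\ell(ax_j)-\ell(x_j)\longrightarrow\beta(a)+k\big(h(a)-h(e)\big)\quad\text{for every }a\in\Gamma.\tag{3.1}$$
For fixed $i\ge1$ and large $j$, we have $a\in D_j$, and $\ell_i=u_i$ at both $ax_j$ and $x_j$. So $\ell_i(ax_j)-\ell_i(x_j)$ is eventually $k(h(a)-h(e))$ if $i=k$, and eventually $0$ otherwise. Its absolute value is always at most $\ell_i(a)\le2^{-i}\omega(a)$. Dominated convergence gives (3.1).

### Step 4. Verification of (T)

Let $G=\Gamma\ltimes X$ and $f\in C_c(G)$. Identifying $G_x$ with $\Gamma$, we have
$$\pi_x(f)(a,b)=f(ab^{-1},bx)=\pi_{g^{-1}x}(f)(ag,bg).$$
So for all $g\in\Gamma$ and $x\in X$, the matrix $\big((\ell(ag)-\ell(bg))\pi_x(f)(a,b)\big)_{a,b}$ has norm at most $L^1_\ell(f)$.

Norm bounds pass to entrywise limits. Thus (3.1) gives
$$\|[\beta+kh,\pi_x(f)]\|\le L_\ell^1(f)\qquad(h\in\mathcal D_k).$$
Subtracting the case $h=0$ gives $\|[h,\pi_x(f)]\|\le2L^1_\ell(f)/k$. By density, this holds for all $h\in\mathcal H_{kr_k}$. Lemma 7 now yields
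$$\|f\|\le\frac{16}{k}L^1_\ell(f)+C_{kr_k}\|f\|_\infty\qquad(k\ge1).\tag{3.2}$$

Let $f\in E$ vanish on $B_R$. Lemma 5 gives $\|f\|_\infty\le R^{-n}$ and $L_\ell^1(f)\le c_n(\|f\|+1)$. For $k\ge32c_n$, inequality (3.2) therefore implies
$$\tau(R)\le32c_n/k+2C_{kr_k}R^{-n}.$$
Letting $R\to\infty$ and then $k\to\infty$ proves $(T)$. Theorem 1(a) gives $(Q)$. ∎

**Remark 8.** If two proper length functions on a group differ by at most $C$, their seminorms $L^1_\ell$ differ by at most $2C\|\cdot\|$. So for $n=1$, one satisfies $(T)$ if and only if the other does. By [K], Theorem 4 is therefore false for bounded $\omega$.

## 4. Proof of Theorem 2

One direction is Theorem 1(b). For the other, it suffices to prove the following claim.

> Every compact set $S\subset C_r^*(\Gamma\ltimes X)$ lies in $\overline E$ for some pair $(d,\ell)$ satisfying $(Q)$.

Indeed, each $m_\varphi$ is continuous, so $(M)$ or $(M_{\mathcal K})$ for that pair gives the required approximation on $S$.

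By Grothendieck's argument, $S$ lies in the closed convex hull of a sequence $f_j\in C_c(G)$ with $\|f_j\|\to0$. We recall the argument. Choose finite $4^{-i}$-nets for $S$ in $C_c(G)$. For $a\in S$, let $a_i$ be a nearest point of the $i$-th net, and put $a_0=0$. Then
$$a=\sum_{i\ge1}2^{-i}\cdot2^i(a_i-a_{i-1}).$$
For each $i$ only finitely many elements $2^i(a_i-a_{i-1})$ occur, and their norms are $O(2^{-i})$. Enumerate them as $(f_j)$.

Take any compatible metric $d_0$ on $X$ and put
$$d(x,y)=d_0(x,y)+\sup_{j,g}|f_j(g,x)-f_j(g,y)|.$$
Each $f_j$ involves finitely many $g$, and $\|f_j\|_\infty\to0$. So $d$ is continuous, and hence is a compatible metric. By construction, $L_{\rm Lip}(f_j)\le1$.

Choose finite sets $F_j$ covering $\Gamma$, with $\operatorname{supp}f_j\subset F_j\times X$. Put $\eta_j=\|f_j\|+1/j$ and
$$\omega(g)=\min\{\eta_j^{-1/n}:g\in F_j\}.$$
Since $\eta_j\to0$, this function is positive and has finite sublevel sets. Theorem 4 with $\ell_0=0$ gives a proper length function $\ell\le\omega$ satisfying $(Q)$. By Lemma 5(3), $L^n_\ell(f_j)\le\|f_j\|/\eta_j\le1$.

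So every $f_j$ lies in the convex set $E$, and $S\subset\overline E$. ∎

## 5. Proofs of Theorem 3 and Theorem 1(d)

Lafforgue and de la Salle [LS] proved that $SL_3(\mathbb Z)$ fails the AP. Their theorem concerns completely bounded multipliers, whereas $(M)$ provides only a weighted bound at the scalar level. We follow their strategy of constructing a Cauchy sequence of averages. The averages are of the kind Oppenheim introduced for Banach property (T) [Op]. As in Haagerup's work on Lie groups [H], restricting to amenable subgroups removes the need for complete boundedness.

In this section, products of elements of $\mathbb C[\Gamma]$ are convolutions, and $\psi\cdot f$ denotes the pointwise product. Write $\langle\psi,f\rangle=\sum_g\psi(g)f(g)$.

Let $\nu\in\mathbb C[\Gamma]$ be supported in an amenable subgroup $N$. Then for every function $\psi$ and all $u,v\in\Gamma$,
$$|\langle\psi,u\nu v\rangle|\le\|\psi\cdot(u\nu v)\|.\tag{5.1}$$
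This holds because translations are isometric and the trivial character is a state on $C_r^*(N)\subset C_r^*(\Gamma)$.

### 5.1 An estimate in the Heisenberg group

For a group element $x$ and an integer $a\ge0$, put $[x]_a=2^{-a}\sum_{0\le j<2^a}x^j$.

**Lemma 9.** Suppose $z=(xyx^{-1}y^{-1})^{\pm1}$ commutes with $x$ and $y$. For integers $a,b,c\ge0$, put
$$\nu=[x]_a[y]_b\big([z]_c-[z]_{c+1}\big),\qquad\kappa=\min\{a,b,c,a+b-c\}.$$
Let $\Pi$ be an irreducible unitary representation of $\langle x,y\rangle$, with $\Pi(z)=e^{2\pi i\theta}$ and $|\theta|\le1/2$. If $\theta=0$, then $\Pi(\nu)=0$. Otherwise, with $s=2^c|\theta|$,
$$\|\Pi(\nu)\|\le4\pi\,2^{-\kappa/2}\min\{s,1/s\}^{1/2}.$$
In particular, $\|\nu\|\le4\pi\,2^{-\kappa/2}$.

*Proof.* The case $\theta=0$ is clear. Put $A=2^a$ and $B=2^b$, and let
$$F(t)=\Big|\frac1A\sum_{0\le j<A}e^{2\pi ijt}\Big|^2\le\min\{1,(2A\operatorname{dist}(t,\mathbb Z))^{-2}\}.$$
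By convexity,
$$\|\Pi([x]_a[y]_b)\xi\|^2\le \frac1B\sum_{0\le j<B}\|\Pi(y^{-j}[x]_ay^j)\xi\|^2 .$$
Since $\Pi(y^{-j}xy^j)=e^{\pm2\pi ij\theta}\Pi(x)$, the spectral theorem gives
$$\|\Pi([x]_a[y]_b)\|^2\le\sup_\alpha\frac1B\sum_{0\le j<B}F(\alpha+j\theta).$$

Split the range of $j$ into at most $1+2B|\theta|$ blocks, each of at most $\lfloor1/|\theta|\rfloor$ consecutive integers. Within a block, the points $\alpha+j\theta$ are $|\theta|$-separated modulo $1$. Comparison with an integral shows that each block contributes at most $2+2/(A|\theta|)$ to the sum. Hence
$$\|\Pi([x]_a[y]_b)\|^2\le4\Big(\frac1A+\frac1B+|\theta|+\frac1{AB|\theta|}\Big)\le16\cdot2^{-\kappa}\max\{s,1/s\}.$$

Finally, $[z]_c-[z]_{c+1}=[z]_c(1-z^{2^c})/2$ acts as a scalar of modulus at most $\min\{\pi s,1/(2s)\}\le\pi\min\{s,1/s\}$. Multiplying the two bounds proves the lemma. ∎

Let $e_{ij}$ be the elementary matrices in $SL_3(\mathbb Z)$, and write $P_{ij}^a=[e_{ij}]_a$. The superscript on $P$ is an index, not a power.

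### 5.2 Proof of Theorem 3

**Lengths of elementary matrices.** Let
$$\Lambda(a)=\max\{\ell(e_{ij}^m):i\ne j,\ 0\le m\le2^a\}.$$
If $0\le m\le2^{2a}$, write $m=m_12^a+m_0$ with $0\le m_0,m_1\le2^a$. Let $l$ be the third index. Then $e_{ij}^m$ is the product of $e_{ij}^{m_0}$ and the commutator of $e_{il}^{m_1}$ and $e_{lj}^{2^a}$. So $\Lambda(2a)\le5\Lambda(a)$, and hence $\Lambda(a)=O((a+1)^3)$.

**A sequence of averages.** Define probability measures
$$U(a,b,c)=P_{23}^bP_{12}^aP_{13}^c,\qquad U'(a,b,c)=P_{12}^aP_{23}^bP_{13}^c,\qquad U_k=U(k,k,3k),$$
$$V_k=P_{21}^kP_{32}^kP_{31}^{3k},\qquad V'_k=P_{32}^kP_{21}^kP_{31}^{3k},\qquad\mu_k=U_kV_k .$$
Matrix transposition reverses products, preserves the reduced norm, and exchanges $U_k$ and $V_k$.

Fix $k\ge0$. Let $\Sigma_k$ be the set of products of at most six matrices $e_{ij}^m$ with $0\le m\le2^{3k+3}$. Call an element of $\mathbb C[\Gamma]$ *small* if it has the form $\alpha\nu\beta$, where:

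- $\alpha$ and $\beta$ are probability measures;
- $\nu$ is supported in a nilpotent subgroup, and $\|\nu\|\le8\pi\,2^{-k/2}$;
- $\alpha,\nu,\beta$ are all supported in $\Sigma_k$.

Write $f\approx f'$ if $f-f'$ is a sum of $O(k+1)$ small elements, with an absolute implied constant. We claim that
$$\mu_k\approx\mu_{k+1}.\tag{5.2}$$

Commuting $e_{12}^i$ past $e_{23}^j$ produces $e_{13}^{\pm ij}$. Therefore
$$\|U(a,b,c)-U'(a,b,c)\|_1\le2^{1+a+b-c},\qquad\|V_l-V_l'\|_1\le2^{1-l}.\tag{5.3}$$

For $l\in\{k,k+1\}$ we have the chain below. A triple $(x,y,z)$ means that we change the index of the $z$-average one unit at a time, applying Lemma 9 to that triple.
$$\begin{aligned}
U_kV_l&\approx U(k,k,3k)V'_l&&\text{by (5.3)}\\
&\approx U(3k,k,3k)V'_l&&(e_{13},e_{32},e_{12})\\
&\approx U(3k,k,3k+3)V'_l&&(e_{23},e_{12},e_{13})\\
&\approx U(k+1,k,3k+3)V'_l&&(e_{13},e_{32},e_{12})\\
&\approx U'(k+1,k,3k+3)V_l&&\text{by (5.3)}\\
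&\approx U'(k+1,k+1,3k+3)V_l&&(e_{13},e_{21},e_{23})\\
&\approx U_{k+1}V_l&&\text{by (5.3).}
\end{aligned}$$
In each use of Lemma 9, the three relevant factors are adjacent, and the $z$-average commutes with the other two. We have $\kappa\ge k-2$ in the third line, and $\kappa\ge k$ in the second, fourth and sixth. Each use of (5.3) has error at most $2^{1-k}$. So every individual change is small.

The case $l=k$ gives $\mu_k\approx U_{k+1}V_k$. The transpose of the case $l=k+1$ gives $U_{k+1}V_k\approx\mu_{k+1}$. This proves (5.2).

**Proof of (a).** Suppose $\varphi\in\Phi$ satisfies $\sup_{f\in E}\|f-\varphi\cdot f\|\le\varepsilon$. Put $\psi=1-\varphi$, so that $\|\psi\cdot f\|\le\varepsilon L^n_\ell(f)$ for all $f\in\mathbb C[\Gamma]$.

By (5.1) and Lemma 5(3), every small element satisfies
$$|\langle\psi,\alpha\nu\beta\rangle|\le\varepsilon\max_{u,v\in\Sigma_k}L^n_\ell(u\nu v)\le\varepsilon\,\big(18\Lambda(3k+3)\big)^n\,8\pi\,2^{-k/2}.$$
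So (5.2) gives
$$|\langle\psi,\mu_{k+1}-\mu_k\rangle|\le C\varepsilon(k+1)^{3n+1}2^{-k/2},$$
where $C$ depends only on $\ell$ and $n$.

Now $\mu_0$ is the point mass at $e$, so $\langle\psi,\mu_0\rangle=0$. Also $\|\mu_k\|_\infty\le2^{-k}$ and $\varphi$ is finitely supported, so $\langle\psi,\mu_k\rangle\to1$. Summing over $k$ yields
$$1\le C\varepsilon\sum_{k\ge0}(k+1)^{3n+1}2^{-k/2}.$$
The series converges, so $\varepsilon$ has a positive lower bound independent of $\varphi$. Hence $(M)$ fails.

**Proof of (b).** The group $SL_3(\mathbb Z)$ is exact [GHW]. Apply Theorem 4 with $\ell_0=|\cdot|$ and $\omega=\varepsilon\max\{1,|\cdot|\}$, and then use (a).

**Proof of (c).** Theorem 4 gives $(Q)$, and Theorem 1(b),(c) gives $(M)$. Every $\varphi\in\Phi_{\mathcal K}$ is a function of the group variable alone. If $f$ also depends only on the group variable, then $L_{\rm Lip}(f)=0$, and $\|f\|$ and $L^n_\ell(f)$ equal their values for the group. So $(M_{\mathcal K})$ would imply $(M)$ for $SL_3(\mathbb Z)$, contradicting (a). ∎

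### 5.3 Proof of Theorem 1(d)

The group $\Gamma=\mathbb Z^2\rtimes SL_2(\mathbb Z)$ has the AP [HK], so it has $(F_{\mathcal K})$ by Theorem 1(c). Identify it with $\langle e_{12},e_{21},e_{13},e_{23}\rangle\subset SL_3(\mathbb Z)$.

Fix $k$, and put $w_m=P_{12}^kP_{23}^mP_{13}^mP_{21}^k$. For $J>k$, telescoping gives $w_k-w_J=\nu_1P_{21}^k+P_{12}^k\nu_2$, where
$$\nu_1=\sum_{m=k}^{J-1}P_{12}^kP_{23}^m(P_{13}^m-P_{13}^{m+1}),\qquad\nu_2=\sum_{m=k}^{J-1}P_{13}^{m+1}P_{21}^k(P_{23}^m-P_{23}^{m+1}).$$
Each $\nu_i$ is supported in a single Heisenberg subgroup, and Lemma 9 applies to each summand with $\kappa=k$. For $\theta\neq0$,
$$\sum_{m\in\mathbb Z}\min\{2^m|\theta|,(2^m|\theta|)^{-1}\}^{1/2}\le\frac{2}{1-2^{-1/2}}<7 .$$
Summing in each irreducible representation gives $\|\nu_i\|\le28\pi\,2^{-k/2}$, uniformly in $J$.

Let $\varphi$ be finitely supported. By (5.1),
$$|\langle\varphi,w_k-w_J\rangle|\le56\pi\,2^{-k/2}\|m_\varphi\| .$$
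Since $\|w_J\|_\infty\le2^{-J}$, letting $J\to\infty$ gives
$$|\langle\varphi,w_k\rangle|\le56\pi\,2^{-k/2}\|m_\varphi\|.$$
If $\varphi_j\to1$ pointwise, then $\langle\varphi_j,w_k\rangle\to1$. So $\liminf_j\|m_{\varphi_j}\|\ge2^{k/2}/(56\pi)$ for every $k$, and $(H)$ fails. ∎
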